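\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thDYS}{Theorem DYS}
\newtheorem*{thZ}{Theorem Z}
\newtheorem*{thR}{Theorem R}
\newtheorem*{thLP}{Theorem LP}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\at}{\widetilde{\mathcal A}}
\newcommand{\ct}{\widetilde{\mathcal C}}

\begin{document}

\title[Denjoy-Young-Saks theorem via minorants]{Hadamard directional derivatives via minorants: a short proof of the Denjoy-Young-Saks theorem on Banach spaces}
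\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

L. Zaj\'\i\v cek determined how the upper and lower Hadamard directional derivatives of an arbitrary real function on a separable Banach space behave outside a $\ct$-null set. We give a short proof of his theorem, and of its Fr\'echet version, by comparing the function with two explicit minorants. The proof needs no density points, no semicontinuous regularization and no appeal to Ioffe's theorem. In the Hadamard case it rests only on Lebesgue's theorem on monotone functions.

\bigskip

{\it Keywords}:\ \ Denjoy-Young-Saks theorem, Hadamard directional derivative, Fr\'echet subgradient, infimal convolution, $\ct$-null set, $\Gamma$-null set

\bigskip

{\it 2020 Mathematics Subject Classification}:\ Primary: 46G05; Secondary: 26B05

\bigskip

\section{Introduction}

However irregular a function of one variable is, its Dini derivatives obey the following classical rule.

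\begin{thDYS}
Let $f:\R\to\R$. For almost every $x$, either $D_+f(x)=D^-f(x)\in\R$, or $D_+f(x)=-\infty$ and $D^-f(x)=\infty$. The same is true of the pair $D_-f(x)$, $D^+f(x)$.
\end{thDYS}

A counterpart in the plane, with the Hadamard derivatives $f^-_H(x,v)$, $f^+_H(x,v)$ in place of the Dini derivatives, is due to U.S. Haslam-Jones \cite{Ha} for measurable functions and to A.J. Ward \cite{Wa} in general; see also \cite{Sa}. L. Zaj\'\i\v cek \cite[Theorem 5.3]{Za} carried it over to infinite dimensions. His result can be put as follows (the notions are recalled in Section 2).

\begin{thZ}
Let $f$ be any real function on an open subset $G$ of a separable Banach space $X$. For all $x\in G$ outside a $\ct$-null set,
\begin{enumerate}
\item $f^-_H(x,\cdot)$ is identically $-\infty$ or belongs to $X^*$, and
\item $f^+_H(x,\cdot)$ is identically $\infty$ or belongs to $X^*$.
\end{enumerate}
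If both belong to $X^*$, then $f$ is Hadamard differentiable at $x$.
\end{thZ}

He also obtained a version with Fr\'echet derivatives and $\Gamma$-null sets in $c_0$ and similar spaces \cite[Theorem 5.1]{Za}. We prove both results in full (Theorems \ref{had} and \ref{fre}).

Theorem Z contains the Stepanov theorem and the almost everywhere differentiability of cone-monotone functions, for which see \cite{Bo}, \cite{CC}, \cite{BBL} and \cite{Du}. According to \cite[Remark 5.6]{Za}, a partial version, with a possibly smaller class of null sets, follows from the work of D. Preiss \cite{Pr}; we know that paper only through this account. We are aware of no earlier proof of the whole theorem other than that of \cite{Za}.

The hard part of that proof passes from a lower Lipschitz estimate on a cone to one on a full neighbourhood. There the function is monotone along curves only on the exceptional set itself, which calls for a density point argument. Moreover, that set need not be Borel, which calls for a semicontinuous regularization and a porosity lemma. Subdifferentiability is then obtained from a Rademacher theorem, and linearity from a theorem of A.D. Ioffe \cite{Io}.

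Our main observation is that both difficulties disappear if a bounded $f$ is first replaced by the minorant
$$ g(x)=\inf\{f(x+tw)+kt:\ t\geq 0,\ w\in B\},$$
where $B$ is a ball. Up to a linear term, $g$ is monotone along the \emph{whole} of every curve whose directions lie in $B$, and the points where $g$ is not Lipschitz automatically form a Borel set. Countably many such minorants suffice to touch $f$ at every point where $f^-_H(x,\cdot)\not\equiv-\infty$. In addition, Ioffe's theorem can be replaced by the remark that a distance function has derivative zero at a minimum point where it is differentiable.

The other ingredients are known. Passing to a monotone function is the classical route to Theorem DYS (see \cite[Chapter I]{RN}). Lemma \ref{mon} is a streamlined form of a step in J. Duda's proof of \cite[Theorem 15]{Du}, which was also the starting point of \cite{Za}. The Lipschitz minorant of Section 4 comes from J. Mal\'y's proof of the Stepanov theorem \cite{Ma}, and both it and truncation are used in \cite{Za}. Distance functions serve a similar purpose in \cite{PZ} and \cite{Du}.

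Section 2 fixes the definitions and states the Rademacher theorems that we use; they are the same as in \cite{Za}. Sections 3 and 4 each treat one minorant, and Section 5 draws the conclusions. To make the proof of Theorem Z independent of the literature, the Appendix proves the Rademacher theorem it needs.

\section{Preliminaries}

\subsection{Basic notation}

Throughout, $X\neq\{0\}$ is a real separable Banach space. We write $B[v,r]$ for the closed ball of radius $r>0$ about $v$, and $d_E$ for the distance function of a nonempty set $E\subset X$.

\subsection{Derivatives and subgradients}

Let $G\subset X$ be open, $f:G\to\R$ and $x\in G$. For $v\in X$ put
$$ f^-_H(x,v):=\liminf_{w\to v,\ t\to0+}\frac{f(x+tw)-f(x)}{t},\qquad f^+_H(x,v):=-(-f)^-_H(x,v),$$
where $w=v$ is allowed. A functional $L\in X^*$ is the \emph{Hadamard derivative} of $f$ at $x$ if $f^-_H(x,\cdot)=f^+_H(x,\cdot)=L$. (This agrees with the definition by uniform convergence on compact sets of directions; see \cite{Sh}.) For Lipschitz functions, Hadamard and G\^ateaux derivatives clearly coincide.

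We call $L\in X^*$ a \emph{Fr\'echet subgradient} of $f$ at $x$ if
$$\liminf_{y\to x}\frac{f(y)-f(x)-L(y-x)}{\|y-x\|}\geq0,$$
and a \emph{Fr\'echet supergradient} if $-L$ is a Fr\'echet subgradient of $-f$. Thus $L$ is the Fr\'echet derivative exactly when it is both.

\begin{fact}\label{trunc}
For $N\in\N$, let $f_N:=\max(-N,\min(f,N))$ on $G$ and $f_N:=0$ on $X\setminus G$. If $x\in G$ and $|f(x)|<N$, then $f$ and $f_N$ have the same upper and lower Hadamard derivatives and the same Fr\'echet subgradients and supergradients at $x$.
\end{fact}

\begin{proof}
For $y\in G$ and $s>0$, the quotient $(f_N(y)-f_N(x))/s$ is the truncation of $(f(y)-f(x))/s$ to the interval $[(-N-f(x))/s,\,(N-f(x))/s]$, which expands to $\R$ as $s\to0+$. So along any sequence with $s\to0+$ the two quotients have the same cluster values in $[-\infty,\infty]$. Apply this with $y=x+sw$ and with $s=\|y-x\|$, noting that $L(y-x)/\|y-x\|$ is bounded.
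\end{proof}

\subsection{Null sets}

The following class comes from \cite{PZ}; we use it in the form given in \cite{Za}.

\begin{definition}
Let $0\neq v\in X$ and $\ep>0$. A Borel set $A\subset X$ belongs to $\at(v,\ep)$ if $\vf^{-1}(A)$ has Lebesgue measure zero for every $\vf:\R\to X$ such that $t\mapsto\vf(t)-tv$ is $\ep$-Lipschitz. A set is \emph{$\ct$-null} if it can be covered by countably many sets $A_j\in\at(v_j,\ep_j)$.
\end{definition}

\begin{thR}[{\cite[Theorem 12]{PZ}; see also the Appendix}]
Every Lipschitz function $X\to\R$ is Hadamard differentiable outside a $\ct$-null set.
\end{thR}

The rest of this subsection concerns only the Fr\'echet version. The $\sigma$-ideal of \emph{$\Gamma$-null} sets is defined in \cite[Section 2]{LP}. By \cite[Theorem 2.4]{ZaMB},
\begin{equation}\label{gam}
\text{every $\ct$-null set is $\Gamma$-null.}
\end{equation}
A set $A$ is \emph{porous} if for each $x\in A$ there are $c>0$ and points $x_j\to x$, $x_j\neq x$, with $d_A(x_j)\geq c\|x_j-x\|$. Consider the condition
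\begin{equation}\label{LP}
\text{$X^*$ is separable and all porous subsets of $X$ are $\Gamma$-null.}
\end{equation}
It holds for subspaces of $c_0$, for $C(K)$ with $K$ countable and compact, and for the Tsirelson space \cite{LP}.

\begin{thLP}[{\cite[Section 3]{LP}}]
Under \eqref{LP}, every Lipschitz function $X\to\R$ is Fr\'echet differentiable outside a $\Gamma$-null set.
\end{thLP}

\section{Lower Lipschitzness via a monotone minorant}

\begin{lemma}\label{mon}
Let $B=B[v,r]$ with $v\neq0$, let $k>0$, and let $g:X\to\R$ be a bounded function such that
\begin{equation}\label{cone}
g(x)\leq g(x+sw)+ks\qquad(x\in X,\ w\in B,\ s>0).
\end{equation}
Put $D_n:=\{x:\ |g(y)-g(x)|\leq n\|y-x\|\ \text{for all}\ y\in X\}$. Then the set $S(g):=X\setminus\bigcup_{n\in\N}D_n$ belongs to $\at(v,r/2)$.
\end{lemma}

\begin{proof}
If $x_j\in D_n$ and $x_j\to x$, then for each $y$
$$|g(y)-g(x)|\leq n\|y-x_j\|+n\|x-x_j\|\to n\|y-x\|.$$
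So $D_n$ is closed (cf. \cite[Lemma 1]{Bo}) and $S(g)$ is Borel.

Let $t\mapsto\vf(t)-tv$ be $(r/2)$-Lipschitz and put $m(t):=g(\vf(t))+kt$. If $s>0$ and $\|y-\vf(t)\|\leq rs/2$, then both $(y-\vf(t-s))/s$ and $(\vf(t+s)-y)/s$ lie within $r/2+r/2$ of $v$, that is, in $B$. Hence \eqref{cone} gives
\begin{equation}\label{sand}
m(t-s)\leq g(y)+kt\leq m(t+s).
\end{equation}
The choice $y=\vf(t)$ shows that $m$ is nondecreasing. By Lebesgue's theorem, $m'(t)$ exists and is finite for almost every $t$. For such $t$ and $y\neq\vf(t)$, apply \eqref{sand} with $s:=2\|y-\vf(t)\|/r$ to get
$$|g(y)-g(\vf(t))|\leq m(t+s)-m(t-s)=O(\|y-\vf(t)\|)\quad\text{as } y\to\vf(t).$$
Since $g$ is bounded, $\vf(t)$ lies in some $D_n$. Thus $\vf^{-1}(S(g))$ has measure zero.
\end{proof}

For $f:X\to\R$ and $n\in\N$ we write
$$E_n(f):=\{x\in X:\ f(y)\geq f(x)-n\|y-x\|\ \text{for all}\ y\in X\}.$$

\begin{proposition}\label{low}
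For each bounded $f:X\to\R$ there is a $\ct$-null set $P(f)$ with the following property: if $x\notin P(f)$ and $f^-_H(x,u)>-\infty$ for some $u\in X$, then $x\in E_n(f)$ for some $n$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the family of closed balls with rational radii and with centres in a fixed countable dense subset of $X\setminus\{0\}$. For $B\in\mathcal B$ and $k\in\N$ define
$$g(x)=g_{B,k}(x):=\inf\{f(x+tw)+kt:\ t\geq0,\ w\in B\}.$$
Then $\inf f\leq g\leq f$. If $w,w'\in B$, $s>0$ and $t\geq0$, then $sw+tw'\in(s+t)B$ by convexity, so
$$g(x)\leq f(x+sw+tw')+kt+ks.$$
Taking the infimum over $t$ and $w'$ yields \eqref{cone}. By Lemma \ref{mon}, the set $P(f):=\bigcup_{B,k}S(g_{B,k})$ is $\ct$-null.

Let $x\notin P(f)$ and $f^-_H(x,u)>-\infty$. There are $\delta>0$ and $k\in\N$ such that $f(x+tw)+kt\geq f(x)$ for $w\in B[u,\delta]$ and $0\leq t<\delta$. If we enlarge $k$ so that $k\delta\geq\sup f-\inf f$, this holds for all $t\geq0$. Choose $B\in\mathcal B$ inside $B[u,\delta]$. Then $g:=g_{B,k}$ satisfies $g(x)=f(x)$. As $x\notin S(g)$, there is $n$ such that, for all $y$,
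\[ f(y)\geq g(y)\geq g(x)-n\|y-x\|=f(x)-n\|y-x\|. \qedhere\]
\end{proof}

\section{Linearity via a Lipschitz minorant}

\begin{proposition}\label{lin}
Let $f:X\to\R$ be bounded and $E:=\bigcup_n E_n(f)$.
\begin{enumerate}
\item There is a $\ct$-null set $Q(f)$ such that $f^-_H(x,\cdot)\in X^*$ for all $x\in E\setminus Q(f)$.
\item Under \eqref{LP}, there is a $\Gamma$-null set $Q'(f)\supset Q(f)$ such that $f^-_H(x,\cdot)$ is a Fr\'echet subgradient of $f$ at all $x\in E\setminus Q'(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $n$ such that $E_n:=E_n(f)$ is nonempty, put
$$h_n(y):=\inf_{z\in X}\bigl(f(z)+n\|z-y\|\bigr).$$
This function is finite and $n$-Lipschitz, $h_n\leq f$ on $X$, and $h_n=f$ on $E_n$. Let $Q(f)$ be the set of points at which some $h_n$ or some $d_{E_n}$ is not Hadamard differentiable. It is $\ct$-null by Theorem R.

Let $x\in E_n\setminus Q(f)$, let $L$ be the Hadamard derivative of $h_n$ at $x$, and let $v\in X$. Since $f\geq h_n$ with equality at $x$, we have $f^-_H(x,v)\geq L(v)$. The function $d_{E_n}$ has a minimum at $x$, so its derivative there is zero and $d_{E_n}(x+tv)=o(t)$. Hence we can choose points $x+tw_t\in E_n$ with $w_t\to v$ as $t\to0+$. At these points $f=h_n$, and therefore
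$$f^-_H(x,v)\leq\lim_{t\to0+}\frac{h_n(x+tw_t)-h_n(x)}{t}=L(v).$$
Thus $f^-_H(x,\cdot)=L$, which proves (i).

To get $Q'(f)$, add to $Q(f)$ all points at which some $h_n$ is not Fr\'echet differentiable. This set is $\Gamma$-null by \eqref{gam} and Theorem LP. If $x\in E_n\setminus Q'(f)$, then $L$ is the Fr\'echet derivative at $x$ of the minorant $h_n$, which touches $f$ at $x$. So $L$ is a Fr\'echet subgradient of $f$ at $x$.
\end{proof}

\section{Main results}

\begin{theorem}\label{had}
Let $X$ be a separable Banach space, $G\subset X$ open and $f:G\to\R$ arbitrary. Then every $x\in G$ outside some $\ct$-null set falls under one of four cases:
\begin{enumerate}
\item $f$ has a Hadamard derivative at $x$;
\item $f^+_H(x,\cdot)\equiv\infty$ and $f^-_H(x,\cdot)\equiv-\infty$;
\item $f^+_H(x,\cdot)\equiv\infty$ and $f^-_H(x,\cdot)\in X^*$;
\item $f^-_H(x,\cdot)\equiv-\infty$ and $f^+_H(x,\cdot)\in X^*$.
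\end{enumerate}
\end{theorem}

\begin{proof}
By Fact \ref{trunc}, the union of the exceptional sets of the functions $f_N$ serves for $f$. So we may assume that $G=X$ and $f$ is bounded. Let
$$x\notin P(f)\cup P(-f)\cup Q(f)\cup Q(-f).$$
By Propositions \ref{low} and \ref{lin}(i), $f^-_H(x,\cdot)$ is identically $-\infty$ or belongs to $X^*$. The same propositions for $-f$ show that $f^+_H(x,\cdot)$ is identically $\infty$ or belongs to $X^*$. Three of the four combinations are (ii), (iii) and (iv). In the remaining one, $f^+_H(x,\cdot)-f^-_H(x,\cdot)$ is a nonnegative linear functional, hence zero, and (i) holds.
\end{proof}

\begin{theorem}\label{fre}
Let $X$ satisfy \eqref{LP}, and let $G\subset X$ be open and $f:G\to\R$ arbitrary. Then every $x\in G$ outside some $\Gamma$-null set falls under one of the cases of Theorem \ref{had}, with the following additions. In case {\rm(i)}, $f$ is Fr\'echet differentiable at $x$. In case {\rm(iii)}, $f^-_H(x,\cdot)$ is a Fr\'echet subgradient of $f$ at $x$. In case {\rm(iv)}, $f^+_H(x,\cdot)$ is a Fr\'echet supergradient of $f$ at $x$.
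\end{theorem}

\begin{proof}
Again Fact \ref{trunc} lets us assume that $G=X$ and $f$ is bounded. The set $P(f)\cup P(-f)\cup Q'(f)\cup Q'(-f)$ is $\Gamma$-null by \eqref{gam}, and outside it the preceding proof applies. By Propositions \ref{low} and \ref{lin}(ii), $f^-_H(x,\cdot)$ is then a Fr\'echet subgradient whenever it is finite, and $f^+_H(x,\cdot)$ is a Fr\'echet supergradient whenever it is finite. In case (i) one functional is both, so it is the Fr\'echet derivative.
\end{proof}

\begin{remark}
For Lipschitz $f$ only case (i) can occur. So Theorems \ref{had} and \ref{fre} contain Theorems R and LP respectively, and every proof has to quote or reprove these.
\end{remark}

\section*{Appendix. A proof of Theorem R}

The argument below is the method of \cite{PZ}, shortened for real-valued functions. We write $h'(x,u)$ for the two-sided limit of $(h(x+tu)-h(x))/t$ as $t\to0$.

\smallskip

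\underline{First step}:\ \ \emph{If $h$ is $1$-Lipschitz and $u\neq0$, then $h'(x,u)$ exists outside a $\ct$-null set.} Let $\omega(x)$ be the difference between the upper and the lower limit of the quotient above. The function $\omega$ is Borel, because $t$ may be restricted to rational values. If $t\mapsto\vf(t)-tu$ is $\ep$-Lipschitz, then
$$|h(\vf(s+t))-h(\vf(s)+tu)|\leq\ep|t|.$$
So $\omega(\vf(s))\leq2\ep$ whenever the Lipschitz function $h\circ\vf$ is differentiable at $s$, which by Lebesgue's theorem happens for almost every $s$. Thus $\{\omega>2\ep\}\in\at(u,\ep)$ for each $\ep>0$, and $\{\omega>0\}$ is $\ct$-null.

\smallskip

\underline{Second step}:\ \ Let $g:X\to\R$ be Lipschitz, without loss of generality with constant $1$. Fix a countable dense $\Q$-linear subspace $V$ of $X$. For $v\in V$, $a\in\Q$ and $j\in\N$ put
$$F(v,a,j):=\{y:\ g(y+tv)-g(y)\geq at\ \text{for}\ 0<t<1/j\}.$$
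By the first step, at each $x$ outside a $\ct$-null set, $g$ and the distance functions of all nonempty sets $F(v,a,j)$ have derivatives in all directions from $V$. Fix such an $x$ and write $p(v):=g'(x,v)$.

Let $u,v\in V$ and let $a<p(v)$ be rational. Then $x\in F:=F(v,a,j)$ for some $j$, and $d_F'(x,u)=0$ because $d_F$ has a minimum at $x$. As $y\mapsto g(y+tv)-g(y)$ is $2$-Lipschitz, for $0<t<1/j$ we have
$$g(x+tu+tv)-g(x+tu)\geq at-2d_F(x+tu)=at-o(t).$$
Hence $p(u+v)\geq p(u)+a$, and so $p(u+v)\geq p(u)+p(v)$. Since $p$ is odd, it is additive on $V$.

The difference quotients of $g$ at $x$ are $1$-Lipschitz functions of the direction. Therefore $p(v)$ exists for all $v\in X$, and $p$ is additive and $1$-Lipschitz on $X$. So $p\in X^*$, and $p$ is the G\^ateaux, hence the Hadamard, derivative of $g$ at $x$. \qed

\end{document}
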